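\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\D}{\mathcal{D}}

\title{The Poincar\'e inequality on the boundary of a weighted Riemannian manifold via the Dirichlet principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolesnikov and Milman extended Colesanti's Poincar\'e-type inequality to the strictly convex boundary of a weighted Riemannian manifold satisfying $\CD(0,N)$. Their proof rests on the generalized Reilly formula and on regularity up to the boundary for a Neumann problem. We give a short proof which needs neither. The weak solution of the Neumann problem is compared with a single explicit competitor, affine along the normals in a thin collar, and Bochner's formula is applied in the interior only. The argument works directly for a $C^2$ boundary, a $C^2$ density and a $C^1$ test function, and for all $1/N\in[-\infty,1/n]$.
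\end{abstract}

\section{Introduction}

Let $M$ be a compact connected $n$-dimensional manifold with a smooth Riemannian metric $g=\scalar{\cdot,\cdot}$ and a non-empty $C^2$ boundary, and let $\nu$ be the outer unit normal. A function $V\in C^2(M)$ determines the measures and the weighted Laplacian
\[
\mu=e^{-V}\vol_M,\qquad \mu_{\partial M}=e^{-V}\vol_{\partial M},\qquad
L=\Delta-\scalar{\nabla V,\nabla\,\cdot\,}.
\]
We view the second fundamental form as the symmetric operator $\II X=\nabla_X\nu$ on $T\partial M$, and write $H_\mu=\operatorname{tr}\II-\scalar{\nabla V,\nu}$ for the generalized mean curvature.

For $N\in(-\infty,0]\cup[n,\infty]$, that is, for $1/N\in[-\infty,1/n]$, the Bakry--\'Emery condition $\CD(0,N)$ \cite{BE,Bakry} reads
\[
\Ric_\mu:=\Ric_g+\nabla^2V\ \geq\ \frac{1}{N-n}\,dV\otimes dV .
\]
The right-hand side is taken to be zero if $N=\infty$, and also if $N=n$, in which case $V$ is required to be constant. We read $\frac{N-1}{N}$ as $1-\frac1N$, with $\frac10=-\infty$ and $\infty\cdot0=0$.

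\subsection{The Poincar\'e-type inequality on $\partial M$}

The purpose of this note is to give a simpler proof of the following theorem of Kolesnikov and Milman \cite[Theorem 1.1]{KM}.

\begin{thm}[Generalized Colesanti Inequality]\label{thm:main}
Let $1/N\in[-\infty,1/n]$. If $(M,g,\mu)$ satisfies $\CD(0,N)$ and $\II>0$, then every $f\in C^1(\partial M)$ satisfies
\[
\int_{\partial M}H_\mu f^2\,d\mu_{\partial M}
-\frac{N-1}{N}\frac{\left(\int_{\partial M}f\,d\mu_{\partial M}\right)^2}{\mu(M)}
\leq\int_{\partial M}\scalar{\II^{-1}\nabla_{\partial M}f,\nabla_{\partial M}f}d\mu_{\partial M}.
\]
\end{thm}

For Lebesgue measure on a convex body this is due to Colesanti \cite{Col}, who differentiated the Brunn--Minkowski inequality; see Armeniakos and Ulivelli \cite{AU} for a recent Euclidean refinement based on the Pr\'ekopa--Leindler inequality. On unweighted manifolds, the case $f\equiv1$ is due to Reilly \cite{Reilly80}, and was reproved by Wang and Zhang \cite{WZ} using the ABP method.

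The proof of the general case in \cite{KM} starts from the Neumann problem $Lu=\mathrm{const}$, $u_\nu=f$. Besides Bochner's formula and interior regularity, it requires three ingredients, which are provided or quoted in \cite{KM0}:
\begin{enumerate}
\item the weighted Reilly formula \cite{Reilly77,MD};
\item elliptic regularity up to the boundary, giving $u\in C^{1,\beta}(M)$;
\item an approximation argument extending the Reilly formula to this $u$, which need not be $C^2$ up to $\partial M$.
\end{enumerate}
The other Riemannian proofs for general $f$ that we know of, such as that of the extension by Huang and Zhu \cite{HZ}, also insert a solution of a Neumann problem into a Reilly-type formula.

Once these three ingredients are granted, the deduction in \cite{KM} takes a few lines. The simplification offered here is that all three can be dispensed with, in exchange for two short computations in a collar of $\partial M$. We never evaluate a derivative of $u$ on $\partial M$, never use the boundary Laplacian, and do not approximate any of the data.

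The idea is as follows. Let $A(t)$ be the integral of $\abs{\nabla u-f\nu}^2$ over the parallel hypersurface at depth $t$, and let $h(\delta)$ be the mean of $A$ over $(0,\delta)$. Bochner's formula bounds $A'$ from above. The Dirichlet principle, tested on one competitor, bounds $h'$ from below. If $u$ were smooth we would have $A'(0)=2h'(0)$, and the two bounds together would be the theorem. In general $A'-2h'=\delta h''$, and this is enough, because $1/\delta$ is not integrable at $0$.

From \cite{KM} (and, for $f\equiv1$, from \cite{Reilly80}) we keep the choice of the Neumann problem, the use of the curvature condition, and the final completion of a square. Comparing a minimizer with an extension of its own values on a hypersurface is a familiar way of proving monotonicity formulas, as in \cite{SU}. We are not aware of its earlier use in place of the Reilly formula.

\subsection{Connections to the Brunn--Minkowski theory}

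Kolesnikov and Milman \cite[Section 6]{KM} define a Riemannian Minkowski extension $\Omega_t$ of a strictly convex domain by a geometric flow with normal speed $\varphi_t$. They compute that $v(t)=\mu(\Omega_t)$ satisfies
\[
v'=\int_{\partial\Omega_t}\varphi_t\,d\mu_{\partial\Omega_t},\qquad
v''=\int_{\partial\Omega_t}\Bigl(H_\mu\varphi_t^2-\scalar{\II^{-1}\nabla_{\partial\Omega_t}\varphi_t,\nabla_{\partial\Omega_t}\varphi_t}\Bigr)d\mu_{\partial\Omega_t}.
\]
Theorem \ref{thm:main} on $\Omega_t$ then says that $vv''\leq\frac{N-1}{N}(v')^2$, which is their Brunn--Minkowski inequality: $Nv^{1/N}$ is concave. This deduction uses only first variation formulas, so that result also becomes independent of the three ingredients above.

\section{Preliminaries}

Fix $f\in C^1(\partial M)$ and set
\[
c:=\frac{1}{\mu(M)}\int_{\partial M}f\,d\mu_{\partial M}.
\]
If $N=0$ and $c\neq0$, the left-hand side in Theorem \ref{thm:main} is $-\infty$. We may therefore assume that $c=0$ when $N=0$, so that $c^2/N$ is always finite.

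\subsection{Notation}

For small $\delta_0>0$, the map $(x,t)\mapsto\exp_x(-t\nu(x))$ is a $C^1$ diffeomorphism from $\partial M\times[0,\delta_0]$ onto a collar of $\partial M$. In these coordinates
\[
g=dt^2+g_t,\qquad d\mu=m_t\,d\mu_{\partial M}\,dt .
\]
Here $g_t(X,X)=\abs{J(t)}^2$, where $J$ is the Jacobi field along the normal geodesic with $J(0)=X$ and $J'(0)=-\II X$. Hence $g_t$, $m_t$ and their $t$-derivatives are continuous in $(x,t)$, and $\dot g_0(X,X)=-2\scalar{\II X,X}$.

For a function $v$ on the collar, $Dv$ denotes the gradient of $v(\cdot,t)$ on $(\partial M,g_0)$. We write
\[
m_t\scalar{\nabla v_1,\nabla v_2}=m_t\,\partial_tv_1\,\partial_tv_2+q_t(Dv_1,Dv_2),
\]
so that $q_t$ is $m_t$ times the inverse of $g_t$, regarded via $g_0$ as a positive definite form on $T\partial M$. With $q_t(X):=q_t(X,X)$,
\begin{equation}\label{eq:collar}
m_0=1,\quad \dot m_0=-H_\mu,\quad q_0(X)=\abs X^2,\quad
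\dot q_0(X)=2\scalar{\II X,X}-H_\mu\abs X^2 .
\end{equation}

We extend $f$ to the collar independently of $t$. The symbol $\int$ without a domain stands for integration over $\partial M$ against $\mu_{\partial M}$, and $\iint$ stands for $\int_0^\delta dt\int$. Constants $C$ may change from line to line but do not depend on $x,t,\delta$. The terms $o(\cdot)$ refer to $\delta\to0$ and are uniform in $x\in\partial M$ and $t\in[0,\delta]$.

\subsection{Weak solution of the Poisson equation}

The functional $\phi\mapsto\int f\phi-c\int_M\phi\,d\mu$ is bounded on $W^{1,2}(M)$ and vanishes on constants. As $M$ is compact and connected, the Dirichlet form makes $W^{1,2}(M)/\mathbb R$ a Hilbert space. The Riesz representation theorem thus gives $u\in W^{1,2}(M)$ such that
\begin{equation}\label{eq:weak}
\int_M\bigl(\scalar{\nabla u,\nabla\phi}+c\phi\bigr)d\mu=\int f\phi
\qquad\text{for all }\phi\in W^{1,2}(M).
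\end{equation}
Equivalently, $u$ minimizes $\int_M(\frac12\abs{\nabla u}^2+cu)\,d\mu-\int fu$.

The only regularity theorem we use is the interior one: if $a^{ij},b\in C^2$ and $(a^{ij})$ is positive definite, then weak solutions of $\partial_i(a^{ij}\partial_ju)=b$ belong to $W^{3,p}_{loc}$ for all $p<\infty$ \cite[Theorems 8.8 and 9.19]{GT}. So in the interior of $M$ we have $u\in C^2\cap W^{3,2}_{loc}$ and $Lu=c$.

\subsection{The $\CD(0,N)$ condition}

The next fact is standard \cite{Bakry,KM0}; we include the proof.

\begin{lem}\label{lem:bochner}
Under $\CD(0,N)$, we have $\frac12L\abs{\nabla u}^2\geq c^2/N$ almost everywhere in $M$.
\end{lem}

\begin{proof}
Put $b=\scalar{\nabla V,\nabla u}$, so that $\Delta u=c+b$. Since $Lu$ is constant, Bochner's formula gives
\[
\tfrac12L\abs{\nabla u}^2=\norm{\nabla^2u}^2+\Ric_\mu(\nabla u,\nabla u)
\geq\frac{(c+b)^2}{n}+\frac{b^2}{N-n}.
\]
This suffices if $N=\infty$, if $N=n$ (where $b=0$ and the last term is absent), or if $N=0$ (where $c=0$). Otherwise $N(N-n)>0$, and the right-hand side equals
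\[
\frac{c^2}{N}+\frac{\bigl((N-n)c+Nb\bigr)^2}{nN(N-n)}.\qedhere
\]
\end{proof}

\section{The Poincar\'e-type inequality on $\partial M$}

Theorem \ref{thm:main} asserts that the deficit
\[
\D:=\frac{N-1}{N}c^2\mu(M)+\int\Bigl(\scalar{\II^{-1}Df,Df}-H_\mu f^2\Bigr)
\]
is non-negative. For $0<t,\delta<\delta_0$, define
\[
w:=\partial_tu+f,\qquad
A(t):=\int\bigl(m_tw^2+q_t(Du)\bigr)(\cdot,t),\qquad
h(\delta):=\frac1\delta\int_0^\delta A(t)\,dt .
\]
The function $A$ is non-negative, integrable (as $u\in W^{1,2}(M)$), and $C^1$ on $(0,\delta_0)$ (as $u$ is $C^2$ in the interior). Differentiating $\delta h(\delta)$ gives
\begin{equation}\label{eq:h}
\delta h'=A-h,\qquad \delta h''=A'-2h' .
\end{equation}
We abbreviate $X:=Du(\cdot,\delta)$ and $W:=w(\cdot,\delta)$.

\subsection{Two estimates in the collar}

\begin{lem}[Upper bound from Bochner's formula]\label{lem:upper}
As $\delta\to0$,
\begin{multline*}
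\tfrac12A'(\delta)\leq\frac{N-1}{N}c^2\mu(M)-\int H_\mu f^2\\
+\int\Bigl(\scalar{Df,X}-\tfrac12H_\mu\abs X^2+C(\abs W+W^2)+o(1)(1+\abs X^2)\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
Expanding $w^2$, we have $A(t)=\int m_t(\abs{\nabla u}^2+f^2)+2\int m_tf\,\partial_tu$. Let $M_\delta=M\setminus\{t<\delta\}$, whose outer normal is $-\partial_t$. Apply the divergence theorem to the continuous $W^{1,2}$ field $\nabla\abs{\nabla u}^2$ on $M_\delta$, and to $f\nabla u$ between two levels of $t$. At $t=\delta$ this yields, using Lemma \ref{lem:bochner} and $Lu=c$,
\[
\tfrac12\int m_\delta\,\partial_t\abs{\nabla u}^2\leq-\frac{c^2}{N}\mu(M_\delta),\qquad
\frac{d}{dt}\int m_tf\,\partial_tu=\int\bigl(c\,m_\delta f+q_\delta(Df,X)\bigr).
\]
Therefore
\[
\tfrac12A'(\delta)\leq-\frac{c^2}{N}\mu(M_\delta)
+\int\Bigl(c\,m_\delta f+q_\delta(Df,X)+\tfrac12\dot m_\delta\bigl(\abs{\nabla u}^2+f^2\bigr)\Bigr).
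\]
Now substitute $\abs{\nabla u}^2=(W-f)^2+(1+o(1))\abs X^2$, and use \eqref{eq:collar} and $\int f=c\mu(M)$.
\end{proof}

\begin{lem}[Lower bound from the Dirichlet principle]\label{lem:lower}
As $\delta\to0$,
\[
-h'(\delta)\leq\int\Bigl(\scalar{Df,X}-\scalar{\II X,X}+\tfrac12H_\mu\abs X^2-\frac{m_\delta W^2}{\delta}+o(1)(1+\abs X^2)\Bigr).
\]
\end{lem}

\begin{proof}
The competitor equals $u$ on $M_\delta$, and is given on $\{t\leq\delta\}$ by
\[
\tilde u(x,t):=u(x,\delta)+(\delta-t)f(x).
\]
The difference $\phi=\tilde u-u$ belongs to $W^{1,2}(M)$, vanishes on $M_\delta$, and equals $\int_t^\delta w(x,s)\,ds$ for $t\leq\delta$. In particular $\partial_t\phi=-w$ and $\int f\phi=\iint fw$. Since $\partial_tu=w-f$, equation \eqref{eq:weak} becomes
\[
\iint\bigl(m_tw^2+q_t(Du)\bigr)=\iint q_t(Du,D\tilde u)+\iint\bigl(c\,m_t\phi+(m_t-1)fw\bigr).
\]
The last integral is at most $C\delta\iint\abs w\leq\frac12\iint m_tw^2+C\delta^3$. Also $q_t(Du,D\tilde u)\leq\frac12q_t(Du)+\frac12q_t(D\tilde u)$. Absorbing terms on the left, we get
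\begin{equation}\label{eq:compare}
\delta h(\delta)\leq\iint q_t(D\tilde u)+C\delta^3 .
\end{equation}
As $D\tilde u=X+(\delta-t)Df$, it follows from \eqref{eq:collar} that
\[
q_t(D\tilde u)=q_\delta(X)+(\delta-t)\Bigl(2\scalar{Df,X}-2\scalar{\II X,X}+H_\mu\abs X^2\Bigr)+o(\delta)(1+\abs X^2).
\]
Insert this into \eqref{eq:compare}, use $\int q_\delta(X)=A(\delta)-\int m_\delta W^2$, and divide by $\delta^2$. By \eqref{eq:h}, the result is the asserted bound.
\end{proof}

\subsection{Generalized Colesanti Inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Add the inequalities of Lemmas \ref{lem:upper} and \ref{lem:lower}. By \eqref{eq:h} the left-hand sides sum to $\frac\delta2h''(\delta)$. On the right, the terms $\frac12H_\mu\abs X^2$ cancel, and for small $\delta$ the terms containing $W$ are at most $C\abs W-W^2/(2\delta)\leq C^2\delta/2$. Since $\II>0$ on the compact $\partial M$, the error $o(1)\abs X^2$ is at most $\varepsilon\scalar{\II X,X}$ with $\varepsilon=o(1)$. The remaining terms containing $X$ are thus bounded by
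\[
2\scalar{Df,X}-(1-\varepsilon)\scalar{\II X,X}\leq\frac{1}{1-\varepsilon}\scalar{\II^{-1}Df,Df}.
\]
Altogether,
\[
\tfrac12\,\delta\,h''(\delta)\leq\D+o(1).
\]

Suppose that $\D<0$. Then $h''(\delta)\leq-\abs{\D}/\delta$ for small $\delta$, so $h'(\delta)\to+\infty$ as $\delta\to0$. In particular the non-negative function $h$ is increasing, hence bounded, near $0$. On the other hand, Lemma \ref{lem:upper} implies $A'\leq C(1+A)$ near $0$, and so
\[
A(\delta)-A(t)\leq C\delta\,(1+h(\delta))\qquad\text{for }0<t<\delta .
\]
Averaging over $t$ and using \eqref{eq:h}, we find $h'\leq C(1+h)$. Thus $h'$ is bounded above near $0$, a contradiction.
\end{proof}

\begin{rem}
Square integrability of $\nabla^2u$ up to the boundary is a consequence of the argument, not an input to it. Indeed, let $K$ be a compact subset of the interior. Since $K\subset M_\delta$ for small $\delta$, we may subtract $\int_K(\frac12L\abs{\nabla u}^2-c^2/N)\,d\mu$ from the right-hand side in Lemma \ref{lem:upper}. Repeating the proof and letting $K$ exhaust the interior gives
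\[
\int_M\Bigl(\norm{\nabla^2u}^2+\Ric_\mu(\nabla u,\nabla u)-\frac{c^2}{N}\Bigr)d\mu\leq\D ,
\]
which is the remainder estimate that the Reilly formula gives for smooth solutions.
\end{rem}

\end{document}
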